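\documentclass[12pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\K}{\mathbb{K}}
\newcommand{\End}{{\rm End}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{{\bf A short proof of the classification of\\ Leonard triples of QRacah type}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a field. A Leonard triple over $\K$ consists of three linear
transformations of a finite-dimensional vector space, each having an eigenbasis
in which the other two are irreducible tridiagonal. H.-W.~Huang classified the
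Leonard triples of QRacah type and proved that they satisfy the
$\mathbb{Z}_3$-symmetric Askey-Wilson relations. We give a short proof of this
theorem from the definitions. The relations come from the fact that an
invertible Laurent polynomial is a monomial, and their constant terms come from
pairing left and right eigenvectors. The proof uses neither the classification
of Leonard pairs nor machine computation, and it treats all characteristics and
all admissible roots of unity at once.
\end{abstract}

\section{Leonard triples and Leonard triple systems}

We start with the objects to be classified. Throughout, $\K$ is a field,
$d\geq 3$ is an integer, and $V$ is a vector space over $\K$ of dimension $d+1$.
Rows and columns of matrices are numbered from $0$. A square matrix $X$ is
{\it tridiagonal} if $X_{ij}=0$ for $|i-j|>1$, and {\it irreducible tridiagonal}
if in addition $X_{ij}\neq0$ for $|i-j|=1$.

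\begin{defn}\label{def:LT} (\cite[Definition 1.2]{Cur}).
A triple $(A,B,C)$ of elements of $\End(V)$ is a {\it Leonard triple} if each of
$A,B,C$ has an eigenbasis in which the other two are irreducible tridiagonal.
\end{defn}

Huang \cite{H12} classified the Leonard triples of QRacah type; he writes
$A,A^*,A^\varepsilon$ for our $A,B,C$. Our purpose is to give a simpler proof of
his classification, which appears below as Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}. Every result that we use is proved here.
Section~\ref{sec:comments} compares the argument with earlier work.

\medskip

An element $X\in\End(V)$ is {\it multiplicity-free} if it has $d+1$ distinct
eigenvalues in $\K$. A vector $v$ is {\it cyclic} for $X$ if
$v,Xv,\ldots,X^dv$ is a basis for $V$.

\begin{lem}\label{lem:cyclic}
Suppose that in a basis $v_0,\ldots,v_d$ the element $X$ is tridiagonal with
nonzero subdiagonal entries.
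\begin{enumerate}
\item[{\rm (i)}] If $p$ is a polynomial of degree $i\leq d$, then $p(X)v_0$ is a
combination of $v_0,\ldots,v_i$ in which $v_i$ has nonzero coefficient. In
particular $v_0$ is cyclic for $X$.
\item[{\rm (ii)}] If $X$ is diagonalizable, then $X$ is multiplicity-free and
$v_0$ has no zero coordinate in an eigenbasis of $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows by induction on $i$. By (i), the minimal polynomial of $X$ has
degree $d+1$ and $v_0$ lies in no proper $X$-invariant subspace. This gives (ii).
\end{proof}

Thus the members of a Leonard triple are multiplicity-free. An ordering of the
eigenspaces of $A$ is {\it standard} if it comes from an eigenbasis as in
Definition~\ref{def:LT}. The nonzero off-diagonal entries of $B$ link these
eigenspaces into a path. So there are exactly two standard orderings, each the
reverse of the other. The same holds for the eigenspaces of $B$ and of $C$.

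\begin{defn} (Cf.\ \cite[Section 11]{H12}).
A {\it Leonard triple system} of diameter $d$ is a Leonard triple $(A,B,C)$ on
$V$ together with a standard ordering for each of $A,B,C$. These orderings give
its three {\it eigenvalue sequences}. For $X\in\{A,B,C\}$, an {\it $X$-basis} is
an eigenbasis of $X$ listed in the chosen order. An {\it isomorphism} of triples
is a linear bijection that intertwines corresponding members. An isomorphism of
systems must also respect the orderings.
\end{defn}

We write linear functionals as row vectors. Let $X,Y$ be distinct members of a
Leonard triple system. Lemma~\ref{lem:cyclic}(ii), applied to $Y$ and to its
transpose, gives the following.

\begin{cor}\label{cor:nonzero}
The $0$th vector and the $0$th coordinate functional of an $X$-basis have no
zero coordinate with respect to a $Y$-basis.
\end{cor}

\section{Leonard triple systems of QRacah type}

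In this section we introduce the parameters of the classification. By a
{\it quadruple} we mean a sequence $(a,b,c;q)$ of nonzero scalars in $\K$ with
$q^4\neq1$. Write $\br{x}=x+x^{-1}$. Given a quadruple, put
$$
s=\br{q},\qquad \Lambda=\br{q^{d+1}},\qquad
[X,Y]=\frac{qXY-q^{-1}YX}{q^2-q^{-2}}.
$$
Note that $s\neq0$. The bracket $[X,Y]$ will never mean the ordinary commutator.
For $x\in\{a,b,c\}$ and $i\in\mathbb{Z}$ put
$$
\theta_i(x)=\br{xq^{2i-d}},\qquad\qquad x_i=xq^{2i-d-1}.
$$
Then $\theta_{d-i}(x)=\theta_i(x^{-1})$. Also $\theta_i(x)=\br{qx_i}$ and
$\theta_{i-1}(x)=\br{q^{-1}x_i}$, so
\begin{equation}\label{eq:mid}
\frac{q\theta_i(x)-q^{-1}\theta_{i-1}(x)}{q^2-q^{-2}}=x_i,\qquad\qquad
\frac{q\theta_{i-1}(x)-q^{-1}\theta_i(x)}{q^2-q^{-2}}=x_i^{-1}.
\end{equation}

\begin{defn}\label{def:data} (Cf.\ \cite[Definitions 12.1 and 16.1]{H12}).
A Leonard triple system has {\it QRacah type} if, for some quadruple
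$(a,b,c;q)$, its eigenvalue sequences are
\begin{equation}\label{eq:eig}
\{\theta_i(a)\}_{i=0}^d,\qquad \{\theta_i(b)\}_{i=0}^d,\qquad
\{\theta_i(c)\}_{i=0}^d.
\end{equation}
The underlying Leonard triple is then also said to have QRacah type. The system
has {\it data} $(a,b,c;q)$ if, in addition, it satisfies the
{\it $\mathbb{Z}_3$-symmetric Askey-Wilson relations}
\begin{align}
A+[B,C]&=\alpha I,\label{eq:RA}\\
B+[C,A]&=\beta I,\label{eq:RB}\\
C+[A,B]&=\gamma I,\label{eq:RC}
\end{align}
with
\begin{equation}\label{eq:const}
s\alpha=\br{b}\br{c}+\br{a}\Lambda,\qquad
s\beta=\br{c}\br{a}+\br{b}\Lambda,\qquad
s\gamma=\br{a}\br{b}+\br{c}\Lambda.
\end{equation}
\end{defn}

\begin{defn} (\cite[Definition 15.1]{H12}).
A quadruple $(a,b,c;q)$ is {\it admissible} if it satisfies (Q1)--(Q3).
\begin{enumerate}
\item[(Q1)] $q^{2i}\neq1$ for $1\leq i\leq d$.
\item[(Q2)] $a^2,\,b^2,\,c^2\notin\{q^{2d-2},q^{2d-4},\ldots,q^{2-2d}\}$.
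\item[(Q3)] $abc,\,a^{-1}bc,\,ab^{-1}c,\,abc^{-1}\notin\{q^{d-1},q^{d-3},\ldots,q^{1-d}\}$.
\end{enumerate}
\end{defn}

The excluded sets are closed under inversion. Hence admissibility is preserved
when we permute $a,b,c$ or invert any of $a,b,c,q$. Since
$$
\theta_i(x)-\theta_j(x)=(q^{i-j}-q^{j-i})(xq^{i+j-d}-x^{-1}q^{d-i-j}),
$$
(Q1) and (Q2) together say that no sequence in (\ref{eq:eig}) has a repeated term.

\begin{lem}\label{lem:entries}
Let $A={\rm diag}(\theta_0(a),\ldots,\theta_d(a))$ have distinct diagonal
entries. For $1\leq i\leq d$ put $t_{i,i-1}=a_i$ and $t_{i-1,i}=a_i^{-1}$. These
$2d$ scalars are distinct. If $X$ is tridiagonal, then so are $[A,X]$ and
$[X,A]$. Each has $(i,i)$-entry $\theta_i(a)X_{ii}/s$, and
$$
[A,X]_{ij}=t_{ij}X_{ij},\qquad [X,A]_{ij}=t_{ij}^{-1}X_{ij}\qquad\qquad(|i-j|=1).
$$
\end{lem}
\begin{proof}
The scalar $t=t_{ij}$ determines $(i,j)$, because $\theta_i(a)=\br{qt}$ and
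$\theta_j(a)=\br{q^{-1}t}$. The rest follows from the definition of the bracket
and (\ref{eq:mid}).
\end{proof}

\section{The $\mathbb{Z}_3$-symmetric Askey-Wilson relations}

In this section and the next we fix a Leonard triple system on $V$ with members
$A,B,C$ and eigenvalue sequences (\ref{eq:eig}). Our first goal is to obtain
(\ref{eq:RA})--(\ref{eq:RC}) with unspecified scalars $\alpha,\beta,\gamma$. We
need a result of Nomura and Terwilliger, whose argument we include in condensed
form.

\begin{lem}\label{lem:five} {\rm (\cite[Theorem 3.2]{NT}).}
Let $\mathcal{X}$ be the space of those elements of $\End(V)$ that are
tridiagonal both in an $A$-basis and in a $B$-basis. Then
$I,A,B,[A,B],[B,A]$ is a basis for $\mathcal{X}$.
\end{lem}
\begin{proof}
The five elements lie in $\mathcal{X}$. Consider a combination
\begin{equation}\label{eq:expand}
X=r_0I+r_1A+r_2B+r_3[A,B]+r_4[B,A].
\end{equation}
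By Lemma~\ref{lem:entries}, in an $A$-basis we have
\begin{equation}\label{eq:ratio}
X_{ij}=h(t_{ij})B_{ij}\quad(|i-j|=1),\qquad\text{where}\quad
h(t)=r_2+r_3t+r_4t^{-1}.
\end{equation}
If $X=0$ then $h$ has $2d$ roots, so $r_2=r_3=r_4=0$, and then $r_0=r_1=0$.
Hence the five elements are linearly independent.

Columns $0$ and $1$ of a tridiagonal matrix contain five free entries. So it
suffices to prove that $X\in\mathcal{X}$ is zero if these columns vanish in a
$B$-basis. In that case row $0$ vanishes too. Therefore
$$
Xv=0,\qquad XAv=0,\qquad fX=0,
$$
where $v$ and $f$ are the $0$th vector and the $0$th coordinate functional of the
$B$-basis. Now pass to an $A$-basis, in which $v$ and $f$ have no zero
coordinate. Suppose that row $i$ is the first nonzero row of $X$. If $i\geq1$,
then $X_{i,i-1}$ is the only entry of column $i-1$ that can be nonzero, so it
vanishes by $fX=0$. Thus row $i$ is supported in columns $i,i+1$ (only column
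$d$, if $i=d$). As the eigenvalues of $A$ are distinct, the equations $Xv=XAv=0$
force this row to vanish, a contradiction.
\end{proof}

The next lemma is the main step. Write $X\equiv Y$ if $X-Y\in\K I$.

\begin{lem}\label{lem:unit}
There is a nonzero $\lambda\in\K$ such that $C\equiv\lambda[A,B]$ or
$C\equiv\lambda[B,A]$. In the first case $B\equiv\lambda^{-1}[C,A]$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:five} we may expand $X=C$ as in (\ref{eq:expand}). Likewise we
may expand $B$ in terms of $I,A,C,[A,C],[C,A]$. By (\ref{eq:ratio}), in an
$A$-basis
$$
C_{ij}=h(t_{ij})B_{ij},\qquad B_{ij}=k(t_{ij})C_{ij}\qquad\qquad(|i-j|=1),
$$
where $k$ is the Laurent polynomial attached to the second expansion. The
polynomial $t^2(h(t)k(t)-1)$ has degree at most $4$ and at least $2d\geq6$ roots.
Hence $hk=1$ in $\K[t,t^{-1}]$, and so $h$ is a monomial. In other words,
exactly one of $r_2,r_3,r_4$ is nonzero. Exchanging the roles of $A$ and $B$,
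exactly one of $r_1,r_3,r_4$ is nonzero. The first assertion follows unless
\begin{equation}\label{eq:linear}
C=r_0I+r_1A+r_2B,\qquad r_1\neq0.
\end{equation}

To rule this out, consider the linear map $L(X)=X-[[A,X],A]$. Let
$X\in\{B,C\}$. By Lemma~\ref{lem:entries}, $L(X)$ is diagonal in an $A$-basis,
so $L(X)=p(A)$ with $\deg p\leq d$. If $v_0,\ldots,v_d$ is an $X$-basis then
$L(X)v_0$ lies in the span of $v_0,v_1,v_2$, since each term of $L(X)$ contains
$A$ at most twice. So $\deg p\leq2$ by Lemma~\ref{lem:cyclic}(i). Thus $L(B)$,
$L(C)$ and $L(I)=I-A^2/s^2$ lie in the span of $I,A,A^2$. But $L(A)=A-A^3/s^2$
does not, as $d\geq3$. This excludes (\ref{eq:linear}).

Finally suppose $C\equiv\lambda[A,B]$. Then $h=\lambda t$, so
$k=\lambda^{-1}t^{-1}$, and $[C,A]$ has coefficient $\lambda^{-1}$ in the
expansion of $B$. The first assertion, with $B$ and $C$ exchanged, now gives
$B\equiv\lambda^{-1}[C,A]$.
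\end{proof}

\begin{prop}\label{prop:rel}
The quadruple in {\rm (\ref{eq:eig})} can be chosen so that
{\rm (\ref{eq:RA})--(\ref{eq:RC})} hold for some $\alpha,\beta,\gamma\in\K$.
This choice is unique.
\end{prop}
\begin{proof}
The sequences (\ref{eq:eig}) are unchanged if $(a,b,c;q)$ is replaced by either of
$$
(a^{-1},b^{-1},c^{-1};q^{-1}),\qquad\qquad((-1)^da,(-1)^db,(-1)^dc;-q).
$$
The first replacement turns $[X,Y]$ into $[Y,X]$, and the second turns it into
$-[X,Y]$. Using the first, we may assume $C\equiv\lambda[A,B]$. Three
applications of Lemma~\ref{lem:unit}, with $A,B,C$ permuted cyclically, give in turn
$$
B\equiv\lambda^{-1}[C,A],\qquad A\equiv\lambda[B,C],\qquad
C\equiv\lambda^{-1}[A,B].
$$
Hence $\lambda=\lambda^{-1}$. Using the second replacement we may assume
$\lambda=-1$, which gives (\ref{eq:RA})--(\ref{eq:RC}).

By Lemma~\ref{lem:five} the elements $I,AB,BA$ are linearly independent. So
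(\ref{eq:RC}) determines $q/(q^2-q^{-2})$ and $q^{-1}/(q^2-q^{-2})$, hence their
quotient $q^2$, and hence $q$. Then (\ref{eq:mid}) determines $a,b,c$.
\end{proof}

\section{The scalars $\alpha,\beta,\gamma$}\label{sec:const}

We now take $(a,b,c;q)$ and $\alpha,\beta,\gamma$ from
Proposition~\ref{prop:rel}, and show that $\alpha,\beta,\gamma$ have the values
(\ref{eq:const}).

\begin{prop}\label{prop:const}
The system has data $(a,b,c;q)$. Moreover, the $0$th vector $v$ of a $B$-basis
satisfies
\begin{equation}\label{eq:init}
Bv=\theta_0(b)v,\qquad\qquad(A+b_1C)v=\big(q^{-d}\br{a}+qb\br{c}\big)v.
\end{equation}
\end{prop}
\begin{proof}
Let $f_A,f_B,f_C$ be the $0$th coordinate functionals of an $A$-basis, a
$B$-basis and a $C$-basis. In the $B$-basis, (\ref{eq:RA}) and
Lemma~\ref{lem:entries} give $A_{10}+b_1C_{10}=0$ and $C_{01}+b_1A_{01}=0$. By
this and cyclic symmetry there are scalars $\mu,\nu_A,\nu_B,\nu_C$ such that
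\begin{align*}
(A+b_1C)v&=\mu v,& f_B(C+b_1A)&=\nu_Bf_B,\\
f_A(B+a_1C)&=\nu_Af_A,& f_C(A+c_1B)&=\nu_Cf_C.
\end{align*}
Each of $f_ACv$ and $f_CAv$ can now be evaluated from the right or from the left.
Since $f_Av$ and $f_Cv$ are nonzero by Corollary~\ref{cor:nonzero}, we obtain
\begin{equation}\label{eq:pair}
a\big(\mu-\theta_0(a)\big)=b\big(\nu_A-\theta_0(b)\big),\qquad\qquad
\mu-b_1\theta_0(c)=\nu_C-c_1\theta_0(b).
\end{equation}
Define $\delta,\delta_A,\delta_C$ by
\begin{align*}
\mu&=q^{-d}\br{a}+qb\br{c}+\delta,\\
\nu_A&=q^{-d}\br{b}+qa\br{c}+\delta_A,\\
\nu_C&=q^{-d}\br{a}+qc\br{b}+\delta_C.
\end{align*}
Substitute these in (\ref{eq:pair}). Cancel $q^{-d}-q^d+qab\br{c}$ from the first
equation, and $q^{-d}\br{a}+(q-q^{1-2d})bc$ from the second. What remains is
$a\delta=b\delta_A$ and $\delta=\delta_C$. Therefore
$$
a\delta_C=b\delta_A.
$$
Reversing the ordering for $B$ replaces $b$ by $b^{-1}$, and does not affect
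$a,\delta_A,\delta_C$ or the relations. So also $a\delta_C=b^{-1}\delta_A$. We
have $b\neq b^{-1}$ because $\theta_0(b)\neq\theta_d(b)$. Hence
$\delta_A=\delta_C=\delta=0$. This proves (\ref{eq:init}), and cyclic symmetry
gives $\nu_B=q^{-d}\br{c}+qb\br{a}$.

In the $B$-basis, $\mu=A_{00}+b_1C_{00}$ and $\nu_B=C_{00}+b_1A_{00}$. So the
$(0,0)$-entry of (\ref{eq:RA}) yields
$$
s\alpha=sA_{00}+\theta_0(b)C_{00}=q^{-1}\mu+qb_1^{-1}\nu_B
=\br{b}\br{c}+\br{a}\Lambda.
$$
The values of $\beta$ and $\gamma$ follow by cyclic symmetry.
\end{proof}

\section{A triple $T(a,b,c;q)$}

In this section $(a,b,c;q)$ is any quadruple, and from now on
$\alpha,\beta,\gamma$ are given by (\ref{eq:const}). We construct the universal
solution of (\ref{eq:RB}), (\ref{eq:RC}), (\ref{eq:init}). It is one of the Verma
modules of \cite[Section 3]{H15}. For $i\geq0$ put
\begin{equation}\label{eq:phi}
\varphi_i=\varphi_i(a,b,c)
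=\big(\br{q^{2i-d-1}}-\Lambda\big)\big(\br{abq^{2i-d-1}}-\br{c}\big).
\end{equation}
The first factor equals $(q^i-q^{-i})(q^{i-d-1}-q^{d-i+1})$. In particular
$\varphi_0=\varphi_{d+1}=0$.

\begin{defn}\label{def:model}
Let $M$ be a vector space with basis $m_0,m_1,m_2,\ldots$, and put $m_{-1}=0$.
Define $A,B,C$ on $M$ by
$$
Am_i=\theta_i(a)m_i+m_{i+1},\qquad Bm_i=\theta_i(b)m_i+\varphi_im_{i-1},\qquad
C=\gamma I-[A,B].
$$
The span of the $m_i$ with $i>d$ is invariant, since $\varphi_{d+1}=0$. Let
$T(a,b,c;q)$ be the triple of matrices by which $A,B,C$ act on the quotient, in
the basis $m_0,\ldots,m_d$.
\end{defn}

\begin{lem}\label{lem:model}
On $M$, and hence for $T(a,b,c;q)$, the relations {\rm (\ref{eq:RB})},
{\rm (\ref{eq:RC})} hold and $v=m_0$ satisfies {\rm (\ref{eq:init})}. Moreover
\begin{equation}\label{eq:C}
Cm_i=-b_{i+1}^{-1}m_{i+1}+z_im_i-a_i^{-1}\varphi_im_{i-1},
\end{equation}
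where $z_i=\kappa q^{d-2i}-s(ab)^{-1}q^{2d-4i}$ and
$\kappa=\br{c}+(ab)^{-1}\Lambda$.
\end{lem}
\begin{proof}
Relation (\ref{eq:RC}) holds by definition. Put $y=q^{2i-d}$ and
$\kappa'=\br{c}+ab\Lambda$. Then $\varphi_i$ and $\varphi_{i+1}$ are the values at
$t=q^{-1}y$ and $t=qy$ of
$$
(\br{t}-\Lambda)(\br{abt}-\br{c})
=\br{abt^2}-\kappa't-\kappa t^{-1}+\br{ab}+\br{c}\Lambda.
$$
Working term by term, we get
\begin{align}
\frac{q\varphi_i-q^{-1}\varphi_{i+1}}{q^2-q^{-2}}
&=\frac{\br{ab}+\br{c}\Lambda-\br{aby^2}}{s}-z_i
=\gamma-\frac{\theta_i(a)\theta_i(b)}{s}-z_i,\label{eq:id1}\\
\frac{\varphi_i-\varphi_{i+1}}{q^2-q^{-2}}
&=\frac{\kappa'y-z_i}{s}-aby^2.\label{eq:id2}
\end{align}
By (\ref{eq:mid}),
$$
[A,B]m_i=b_{i+1}^{-1}m_{i+1}
+\Big(\frac{\theta_i(a)\theta_i(b)}{s}
+\frac{q\varphi_i-q^{-1}\varphi_{i+1}}{q^2-q^{-2}}\Big)m_i
+a_i^{-1}\varphi_im_{i-1},
$$
so (\ref{eq:id1}) gives (\ref{eq:C}). By (\ref{eq:C}) and (\ref{eq:mid}), the
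vector $(B+[C,A])m_i$ has the following coefficients:
\begin{align*}
m_{i+2}:&\quad \frac{q^{-1}b_{i+1}^{-1}-qb_{i+2}^{-1}}{q^2-q^{-2}}=0,\\
m_{i+1}:&\quad \frac{qz_{i+1}-q^{-1}z_i}{q^2-q^{-2}}-\frac{1}{a_{i+1}b_{i+1}}=0,\\
m_i:&\quad \br{by}+\frac{\br{ay}z_i}{s}
+\frac{1}{ay}\cdot\frac{\varphi_i-\varphi_{i+1}}{q^2-q^{-2}},\\
m_{i-1}:&\quad \varphi_i-a_i\cdot a_i^{-1}\varphi_i=0.
\end{align*}
By (\ref{eq:id2}) the coefficient of $m_i$ equals
$$
\frac{1}{by}+\frac{ayz_i+a^{-1}\kappa'}{s}=\frac{a\kappa+a^{-1}\kappa'}{s}=\beta.
$$
This proves (\ref{eq:RB}). Finally $(A+b_1C)m_0=(\theta_0(a)+b_1z_0)m_0$ and
$b_1z_0=qb\br{c}+a^{-1}(q^{-d}-q^d)$, which gives (\ref{eq:init}).
\end{proof}

\begin{lem}\label{lem:univ} {\rm (Cf.\ \cite[Section 3.1]{H15}).}
Suppose that $A,B,C\in\End(V)$ and $v\in V$ satisfy {\rm (\ref{eq:RB})},
{\rm (\ref{eq:RC})}, {\rm (\ref{eq:init})}. Put
$$
u_i=(A-\theta_{i-1}(a)I)\cdots(A-\theta_0(a)I)v\qquad\qquad(i\geq0).
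$$
Then the linear map $\sigma:M\to V$, $m_i\mapsto u_i$, commutes with $A,B,C$.
\end{lem}
\begin{proof}
By construction $\sigma$ commutes with $A$. Let $N$ be the space of all $m\in M$
such that $\sigma Bm=B\sigma m$ and $\sigma Cm=C\sigma m$. By (\ref{eq:init}),
$m_0\in N$. Relations (\ref{eq:RB}), (\ref{eq:RC}) express $BA$ and $CA$ as
combinations of $AB,AC,B,C,I$, with the same coefficients on $M$ as on $V$. Hence
$AN\subseteq N$, and so $N=M$.
\end{proof}

\begin{lem}\label{lem:trid}
In the situation of Lemma~\ref{lem:univ}, suppose that $v$ is cyclic for $A$ and
that $A$ is multiplicity-free with eigenvalues $\theta_0(a),\ldots,\theta_d(a)$.
Let $e_0,\ldots,e_d$ be corresponding eigenvectors.
\begin{enumerate}
\item[{\rm (i)}] The vectors $u_0,\ldots,u_d$ form a basis in which $(A,B,C)$ is
represented by $T(a,b,c;q)$.
\item[{\rm (ii)}] In the basis $e_0,\ldots,e_d$, both $B$ and $C$ are
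tridiagonal. They are irreducible if and only if {\rm (Q3)} holds.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The vectors form a basis since $v$ is cyclic, and $u_i=0$ for $i>d$. Apply
Lemma~\ref{lem:univ}.

(ii) The span $G_i$ of $u_i,\ldots,u_d$ is $A$-invariant, and the eigenvalues of
$A$ on it are $\theta_i(a),\ldots,\theta_d(a)$. So $G_i$ is also the span of
$e_i,\ldots,e_d$. For $1\leq i\leq d$, part (i) shows that $BG_i\subseteq G_{i-1}$,
and that $BG_i\subseteq G_i$ exactly when $\varphi_i=0$. Thus, in the eigenbasis,
$B$ vanishes above the superdiagonal, and $B_{i-1,i}=0$ exactly when
$\varphi_i(a,b,c)=0$.

The hypotheses still hold if we replace $a$ by $a^{-1}$ and reverse the
eigenbasis. Hence $B$ is tridiagonal, and it is irreducible if and only if
$\varphi_i(a,b,c)$ and $\varphi_i(a^{-1},b,c)$ are nonzero for $1\leq i\leq d$.
For these $i$ the first factor in (\ref{eq:phi}) is nonzero, because distinctness
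of the $\theta_j(a)$ implies (Q1). So the condition is that no product
$a^{\pm1}bc^{\pm1}$ equals $q^{d+1-2i}$ for $1\leq i\leq d$, which is (Q3). By
(\ref{eq:RC}) and Lemma~\ref{lem:entries}, $C$ is tridiagonal with
$C_{ij}=-t_{ij}B_{ij}$ for $|i-j|=1$.
\end{proof}

\section{The triple $T(a,b,c;q)$ for an admissible quadruple}

In this section $(a,b,c;q)$ is admissible and $(A,B,C)=T(a,b,c;q)$. We use two
symmetries to put $B$ and $C$ in the position that $A$ has in
Lemma~\ref{lem:trid}.

\begin{lem}\label{lem:sym}
The following hold.
\begin{enumerate}
\item[{\rm (i)}] The triple of transposes $(B^\top,A^\top,C^\top)$ is isomorphic
to $T(b,a,c;q)$.
\item[{\rm (ii)}] Relation {\rm (\ref{eq:RA})} holds.
\item[{\rm (iii)}] The triple $(C,B,A)$ and the vector $m_0$ satisfy
{\rm (\ref{eq:RB})}, {\rm (\ref{eq:RC})}, {\rm (\ref{eq:init})} for the quadruple
$(c^{-1},b^{-1},a^{-1};q^{-1})$.
\end{enumerate}
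\end{lem}
\begin{proof}
(i) By (Q1) and (Q3), the diagonal matrix $D$ with
$D_{ii}=\varphi_1\cdots\varphi_i$ is invertible. Since $\varphi_i$ is symmetric
in $a,b$, the first two members of $T(b,a,c;q)$ are $D^{-1}B^\top D$ and
$D^{-1}A^\top D$. The third is $D^{-1}C^\top D$, because $\gamma$ is symmetric in
$a,b$ and $[X,Y]^\top=[Y^\top,X^\top]$.

(ii) By (i), relation (\ref{eq:RB}) for $T(b,a,c;q)$ reads
$A^\top+[C^\top,B^\top]=\alpha I$. Transpose this.

(iii) Inverting $q$ turns $[X,Y]$ into $[Y,X]$, so the two required relations are
(\ref{eq:RB}) and (\ref{eq:RA}). The first equation of (\ref{eq:init}) is
unchanged. The second becomes
$(C+b_1^{-1}A)m_0=(q^d\br{c}+q^{-1}b^{-1}\br{a})m_0$, which is the original
equation divided by $b_1$.
\end{proof}

\begin{lem}\label{lem:spec}
The vector $m_0$ is cyclic for $C$, and $C$ is multiplicity-free with eigenvalues
$\theta_0(c),\ldots,\theta_d(c)$.
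\end{lem}
\begin{proof}
By (\ref{eq:C}) and Lemma~\ref{lem:cyclic}(i), $m_0$ is cyclic for $C$. As the
$\theta_i(c)$ are distinct, it suffices to show that
$$
w=(C-\theta_d(c)I)\cdots(C-\theta_0(c)I)m_0
$$
is zero. By (\ref{eq:C}), the coordinates of $w$ are Laurent polynomials in
$a,b,c,q$ with integer coefficients. So it is enough to treat the case in which
$a,b,c,q$ are indeterminates and $\K=\mathbb{Q}(a,b,c,q)$; this quadruple is
admissible. Apply Lemma~\ref{lem:univ} to the triple and quadruple of
Lemma~\ref{lem:sym}(iii). Inverting both $x$ and $q$ leaves $\theta_i(x)$
unchanged, so $w=\sigma m_{d+1}$. Since $\varphi_{d+1}=0$ for every quadruple, we
get $Bw=\theta_{d+1}(b)w$. But $\theta_{d+1}(b)$ differs from the eigenvalues
$\theta_0(b),\ldots,\theta_d(b)$ of $B$. Hence $w=0$.
\end{proof}

\begin{prop}\label{prop:exist}
With its eigenvalues ordered as in {\rm (\ref{eq:eig})}, $T(a,b,c;q)$ is a
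Leonard triple system with data $(a,b,c;q)$.
\end{prop}
\begin{proof}
The relations hold by Lemmas~\ref{lem:model} and \ref{lem:sym}(ii). By
Lemma~\ref{lem:trid}(ii) with $v=m_0$, the matrices $B,C$ are irreducible
tridiagonal in the ordered eigenbasis of $A$. The same result for $T(b,a,c;q)$,
transposed by Lemma~\ref{lem:sym}(i), shows that $A,C$ are irreducible
tridiagonal in the ordered eigenbasis of $B$. By Lemmas~\ref{lem:sym}(iii) and
\ref{lem:spec}, Lemma~\ref{lem:trid}(ii) also applies to $(C,B,A)$. So $A,B$ are
irreducible tridiagonal in the ordered eigenbasis of $C$.
\end{proof}

\section{Classification of the Leonard triples of QRacah type}

We can now prove Huang's classification, first for systems and then for triples.

\begin{thm}\label{thm:main} {\rm (\cite[Theorem 16.4]{H12} for $\K$ algebraically closed).}
For each admissible quadruple $(a,b,c;q)$ there is a Leonard triple system with
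data $(a,b,c;q)$, and it is unique up to isomorphism. The resulting map is a
bijection from the admissible quadruples to the isomorphism classes of Leonard
triple systems over $\K$ of diameter $d$ and QRacah type.
\end{thm}
\begin{proof}
Existence is Proposition~\ref{prop:exist}. Now take any Leonard triple system of
QRacah type. By Propositions~\ref{prop:rel} and \ref{prop:const} it has data
$(a,b,c;q)$ for exactly one quadruple, and the $0$th vector $v$ of a $B$-basis
satisfies (\ref{eq:init}). This vector is cyclic for $A$ by
Lemma~\ref{lem:cyclic}, so Lemma~\ref{lem:trid} applies. Conditions (Q1), (Q2)
hold since $A,B,C$ are multiplicity-free, and (Q3) holds by
Lemma~\ref{lem:trid}(ii). So the quadruple is admissible. By
Lemma~\ref{lem:trid}(i) the system is isomorphic to $T(a,b,c;q)$ with the
orderings (\ref{eq:eig}). Hence it is determined up to isomorphism by its data.
\end{proof}

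\begin{note}
The definition of the map $\pi$ in \cite[Definition 16.1]{H12} also prescribes
the two split sequences of each of the pairs $(A,B)$, $(B,C)$, $(C,A)$. By
definition, the first split sequence of $(A,B)$ is the superdiagonal of $B$ in
the basis $u_0,\ldots,u_d$. The second is obtained in the same way after
reversing the ordering for $A$. By Lemma~\ref{lem:trid}(i) they are
$\{\varphi_i(a,b,c)\}_{i=1}^d$ and $\{\varphi_i(a^{-1},b,c)\}_{i=1}^d$, as
prescribed there. The other two pairs follow, since $(B,C,A)$ has data
$(b,c,a;q)$ and $(C,A,B)$ has data $(c,a,b;q)$. Thus the bijection of
Theorem~\ref{thm:main} is $\pi$.
\end{note}

\begin{cor}\label{cor:main} {\rm (\cite[Section 19]{H12} for $\K$ algebraically closed).}
The Leonard triples over $\K$ of diameter $d$ and QRacah type are, up to
isomorphism, the triples $T(a,b,c;q)$ with $(a,b,c;q)$ admissible. In particular
they satisfy {\rm (\ref{eq:RA})--(\ref{eq:const})}. Two admissible quadruples
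give isomorphic triples if and only if one is obtained from the other by
inverting some of $a,b,c$. Equivalently, $(\br{a},\br{b},\br{c};q)$ is a complete
isomorphism invariant.
\end{cor}
\begin{proof}
The systems on a given Leonard triple differ by reversing some of the three
orderings. Reversing the ordering for $A$, $B$ or $C$ inverts $a$, $b$ or $c$,
respectively, in the data. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Comments}\label{sec:comments}

The proof in \cite{H12} rests on the classification of Leonard systems
\cite{T01}, the Askey-Wilson relations for Leonard pairs with their explicit
coefficients \cite{TV}, and Lemma~\ref{lem:five}. The idea of expanding $C$ by
Lemma~\ref{lem:five} is Huang's. He substitutes the expansion into the cubic
Askey-Wilson relations and solves the equations given by selected matrix
entries, with a separate argument for $d=3$, $q^4=-1$. For existence he verifies
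an explicit transition matrix of $q$-shifted factorials. He reports that most of
the calculations were done in Maple.

In the present proof, the elimination is replaced by the identity $hk=1$ of
Lemma~\ref{lem:unit} and the cyclic argument of Proposition~\ref{prop:rel}. The
scalars $\alpha,\beta,\gamma$ are found from the pairings (\ref{eq:pair}) rather
than from the classification of Leonard systems. The transition matrix is
replaced by the specialization argument of Lemma~\ref{lem:spec}. These three
steps are our contribution, and we do not know of an earlier use of them for
this problem.

The other ingredients are borrowed. Lemma~\ref{lem:five} and the proof of its
dimension bound are due to Nomura and Terwilliger \cite{NT}. Up to a scalar, $L$
is their map $\Upsilon$, and the bound on the degree of $L(B)$ is an argument of
Terwilliger and Vidunas \cite{TV}. The identities (\ref{eq:mid}) appear in
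\cite[Section 2]{T16}, and that paper also observes that existence does not
require $\K$ to be algebraically closed. The basis $u_0,\ldots,u_d$ is the split
basis of \cite{T01}. The module $M$, its universal property, and its symmetries
$a\leftrightarrow a^{-1}$ and $A\leftrightarrow C$ come from Huang's later paper
\cite{H15}. There the universal property is derived from a
Poincar\'e-Birkhoff-Witt theorem, and the spectrum of $C$ from an explicit
transition matrix.

Triples satisfying the relations can also be built from $U_q(\mathfrak{sl}_2)$;
see \cite[Section 16]{IRT}. That construction and the one in \cite{H15} concern
existence, and do not replace Propositions~\ref{prop:rel} and \ref{prop:const}.
Finally, the theorem of Nomura and Terwilliger is applied to two Leonard pairs
with a common member in \cite{CGLMVW}, in the different setting of Leonard trios.

\end{document}
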